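\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\lw}{lw}
\DeclareMathOperator{\Flt}{Flt}
\DeclareMathOperator{\Emp}{Emp}
\DeclareMathOperator{\arcsinh}{arcsinh}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title[A construction of wide empty simplices]{A construction of empty simplices\\ of width $2d-o(d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

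\begin{document}

\begin{abstract}
For all large $d$, we construct empty lattice simplices of dimension $d$ and lattice width at least $2d-3d^{2/3}$. The previous record was about $1.1346\,d$, and the leading constant two is the best one known even for arbitrary hollow convex bodies. Our simplices are cyclic and hence define terminal cyclic quotient singularities. The same method shows that empty simplices have the same asymptotic ratio of maximal width to dimension as arbitrary hollow simplices, and likewise for empty polytopes and hollow convex bodies.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{empty polytope} is a lattice polytope whose only lattice points are its vertices. Its \emph{width}, like that of any convex body $K\subseteq\R^d$, is the minimal length $\lw(K)$ of the image of $K$ under a non-zero integral linear form. White~\cite{Wh} proved that empty tetrahedra have width one, and in dimension four the maximal width of an empty simplex is four, see~\cite{HZ,IS}. The growth of this maximum with the dimension has been studied since the work of Kantor~\cite{Ka} and Seb\H{o}~\cite{Se}, the latter providing empty $d$-simplices of width $d-2$. Doolittle, Katth\"an, Nill and Santos~\cite{DKNS} were the first to exceed the dimension. Their examples have width asymptotic to $d/\arcsinh(1)\approx 1.1346\,d$, which to our knowledge has remained the record.

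More is known for \emph{hollow} convex bodies, that is, those without interior lattice points. Mayrhofer, Schade and Weltge~\cite{MSW} found hollow simplices of width $2d-O(\sqrt d)$, but their vertices are not lattice points. Codenotti and Santos~\cite{CS} showed that hollow lattice polytopes are asymptotically as wide as hollow convex bodies, but their polytopes have many lattice points on the boundary. It remained open whether emptiness forces a smaller ratio of width to dimension. We show that it does not. Recall that a lattice simplex is \emph{cyclic} if the quotient of the lattice by the sublattice spanned by its edge vectors is a cyclic group.

\begin{theorem}\label{thm:main}
Let $d$ be sufficiently large. Then, for every sufficiently large integer $V$, there is a cyclic empty $d$-simplex of normalized volume $V$ and width at least $2d-3d^{2/3}$.
\end{theorem}

Theorem~\ref{thm:explicit} gives an explicit bound in fixed dimension. For instance, it yields infinitely many empty simplices of dimension $635$ and width at least $963$.

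Our second result does not depend on particular examples. Denote by $\Flt(d)$ and $\Flt_\Delta(d)$ the suprema of the widths of the $d$-dimensional hollow convex bodies and of the hollow $d$-simplices with arbitrary real vertices. Let $\Emp(d)$ and $\Emp_\Delta(d)$ be the maximal widths of the $d$-dimensional empty polytopes and empty simplices.

\begin{theorem}\label{thm:limits}
The following limits exist in $[2,\infty]$ and satisfy
\[
\lim_{d\to\infty}\frac{\Emp_\Delta(d)}{d}\ =\ \lim_{d\to\infty}\frac{\Flt_\Delta(d)}{d},
\qquad
\lim_{d\to\infty}\frac{\Emp(d)}{d}\ =\ \lim_{d\to\infty}\frac{\Flt(d)}{d}.
\]
\end{theorem}

We prove no upper bounds; for bounds that are linear up to logarithmic factors see~\cite{BLPS,RR}. In \cite[Problem~1]{MSW} it is asked whether any hollow convex body has width greater than $2d$. If none does, then all four limits equal two and Theorem~\ref{thm:main} is asymptotically optimal.

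Our tool is the \emph{degree matrix}, which Ghirlanda~\cite{Gh} uses to classify reflexive simplices. His idea is to replace a simplex by a Gale dual matrix with free rows and torsion rows, and to control the property in question row by row. This works for our problem as well. Emptiness survives when rows are deleted or reduced modulo an integer, and a lower bound on the width is a finite list of conditions which all free rows together can hand over to one torsion row, see Theorem~\ref{thm:trade}. So it suffices to find a wide empty \emph{polytope} with few vertices. We obtain it by gluing copies of a block along a cycle, see Theorem~\ref{thm:glue}. Cyclic arrangements go back to Seb\H{o}~\cite{Se} and appear with empty simplices as building blocks in~\cite{CS}. The new point is that our blocks need not be empty, so that every hollow body provides one. The block behind Theorem~\ref{thm:main} is an integral variant of the simplex of~\cite{MSW}.

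In toric geometry, cyclic empty simplices correspond to terminal Gorenstein cyclic quotient singularities, and the width bounds the exponents of invariant monomials from below. Thus we obtain the following.

\begin{corollary}\label{cor:terminal}
For all sufficiently large $d$ there are integers $\eta_0,\ldots,\eta_d$ with sum zero such that, for all sufficiently large $V$, the quotient singularity $\frac1V(\eta_0,\ldots,\eta_d)$ is terminal and every invariant monomial other than the powers of $x_0\cdots x_d$ has an exponent of at least $2d-3d^{2/3}$.
\end{corollary}

\tableofcontents

\section{Degree matrices of empty polytopes}\label{sec:degree}

Here we express emptiness and width in terms of degree matrices and show how to exchange free rows for a torsion row. For a real vector $\xi$, we write $\osc(\xi):=\max_i\xi_i-\min_i\xi_i$. For a non-negative vector $\theta$, we write $|\theta|$ for the sum of its entries.

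\begin{definition}\label{def:degree}
Let $G=\Z^\kappa\oplus\Gamma$ with $\Gamma$ finite, and let $d>\kappa$. A \emph{degree matrix of rank $\kappa$ in $G$} is a matrix
\[
Q\ =\ \begin{bmatrix}\omega_0&\ldots&\omega_d\end{bmatrix}
\]
whose columns generate $G$ and sum up to zero. Its first $\kappa$ rows are the \emph{free rows}.
\begin{enumerate}
\item A \emph{relation} of $Q$ is a vector $\xi\in\Z^{d+1}$ with $Q\xi=0$. The \emph{width} $\lw(Q)$ is the minimum of $\osc(\xi)$ over the non-constant relations.
\item A \emph{point} of $Q$ is a vector $\theta\in\R_{\ge0}^{d+1}$ with $|\theta|=1$ and $\langle\xi,\theta\rangle\in\Z$ for all relations $\xi$. We call $Q$ \emph{empty} if its only points are the unit vectors.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:trade}
Let $Q$ be an empty degree matrix in $\Z^\kappa\oplus\Gamma$, and let $0\le\kappa'<\kappa$. After applying a suitable automorphism of $\Z^\kappa$, the following holds for all sufficiently large integers $V$. Keep the first $\kappa'$ free rows of $Q$ and its torsion part, reduce the last free row modulo $V$, and delete the remaining free rows. Then the result $Q'$ is an empty degree matrix in $\Z^{\kappa'}\oplus\Z/V\Z\oplus\Gamma$ with $\lw(Q')=\lw(Q)$.
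\end{theorem}

Before proving the theorem, we relate degree matrices to polytopes. This is the construction of \cite[Sec.~3]{Gh}, applied to the cone over the polytope; for simplices, compare also~\cite{BH}.

\begin{construction}\label{con:gale}
Let $n\ge1$, and let $v_0,\ldots,v_d\in\Z^n$ affinely span $\R^n$. Set
\[
P\ :=\ \conv(v_0,\ldots,v_d),\qquad
A\ :=\ \begin{bmatrix}1&\ldots&1\\ v_0&\ldots&v_d\end{bmatrix},\qquad
G\ :=\ \Z^{d+1}/\im(A^*),
\]
where $A^*$ is the transpose of $A$. The classes of the unit vectors in $G$ are the columns of a degree matrix $Q$ of rank $d-n$.
\end{construction}

\begin{lemma}\label{lem:dictionary}
Up to an isomorphism of its group, every degree matrix arises from Construction~\ref{con:gale}. In the setting of the construction, the following hold.
\begin{enumerate}
\item We have $\lw(P)=\lw(Q)$.
\item If $Q$ is empty, then $P$ is an empty polytope with $d+1$ vertices.
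\item The torsion subgroup of $G$ is isomorphic to $\Z^{n+1}/\im(A)$. In particular, if $Q$ has rank zero, then $P$ is a $d$-simplex of normalized volume $|G|$, and $P$ is cyclic if and only if $G$ is so.
\end{enumerate}
\end{lemma}

\begin{proof}
The relations of a degree matrix of rank $\kappa$ form a lattice of rank $d+1-\kappa$, which contains $(1,\ldots,1)$ as a primitive vector. Extend this vector to a basis and take the basis vectors as the rows of $A$. This proves the first assertion.

In Construction~\ref{con:gale}, the relations of $Q$ are the vectors $(f(v_0),\ldots,f(v_d))$, where $f$ is an affine function with integer coefficients. This gives~(1). It also shows that the points of $Q$ are the coefficient vectors of those convex combinations of $v_0,\ldots,v_d$ that lie in $\Z^n$. So, if $Q$ is empty, then $P$ has no lattice points besides the $v_i$, the $v_i$ are pairwise distinct, and none of them is a convex combination of the others. This gives~(2). Assertion~(3) follows by bringing $A$ into Smith normal form.
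\end{proof}

\begin{example}
The unit square has the empty degree matrix $\begin{bmatrix}1&-1&-1&1\end{bmatrix}$ in $\Z$. Its reduction modulo $V$ is the degree matrix of the Reeve tetrahedron, which is empty of normalized volume $V$ and width one.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:trade}]
Whatever the choices, $Q'$ is the image of $Q$ under an epimorphism of groups. Hence $Q'$ is a degree matrix and every relation of $Q$ is a relation of $Q'$. Consequently, every point of $Q'$ is a point of $Q$, so $Q'$ is empty, and we have $\lw(Q')\le\lw(Q)$.

For the reverse inequality, consider the finite set
\[
\Xi\ :=\ \{\xi\in\Z^{d+1};\ \min_i\xi_i=0,\ \ 0<\osc(\xi)<\lw(Q)\}.
\]
For $\xi\in\Xi$, the element $Q\xi=(u_\xi,\gamma_\xi)\in\Z^\kappa\oplus\Gamma$ is non-zero. Choose a primitive linear form $\lambda$ on $\Z^\kappa$ that vanishes on none of the non-zero $u_\xi$. After an automorphism of $\Z^\kappa$, it is the last coordinate. Let $V$ exceed all $|\lambda(u_\xi)|$. Then, for each $\xi\in\Xi$, we have $\lambda(u_\xi)\not\equiv0\bmod V$ or $\gamma_\xi\ne0$, and thus $Q'\xi\ne0$. Adding a constant vector to $\xi$ changes neither $Q'\xi$ nor $\osc(\xi)$. Therefore $\lw(Q')\ge\lw(Q)$.
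\end{proof}

\begin{remark}
Geometrically, the polytope of $Q'$ projects onto the polytope of $Q$. Such families occur as the stable quintuples of~\cite{MMM}, and lifts that preserve the width are studied in~\cite{BHHS}.
\end{remark}

\section{Gluing blocks along a cycle}\label{sec:glue}

We produce empty polytopes from integer matrices of the following kind, and then show that every hollow polytope gives rise to such matrices.

\begin{definition}\label{def:block}
Let $1\le s\le n$ and $r\ge2$ be integers, and let $w>0$. An integer $n\times a$ matrix $B$ is a \emph{block of type $(s,r,w)$} if it has the following two properties.
\begin{enumerate}
\item[(B1)] If $0\ne\theta\in\R^a_{\ge0}$ and the last $n-s$ entries of $B\theta$ are integers, then $|\theta|>1/r$.
\item[(B2)] Every row vector $0\ne y\in\Z^n$ satisfies $\osc(yB)\ge w+|y_1|+\ldots+|y_s|$.
\end{enumerate}
The block is \emph{spanning} if its columns together with $e_1,\ldots,e_s$ generate $\Z^n$.
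\end{definition}

By (B2), the columns of a block affinely span $\R^n$, so that $a>n$.

\begin{theorem}\label{thm:glue}
Let $B$ be an $n\times a$ block of type $(s,r,w)$, and let $d$ be an integer with $ra\le d\le r(2^s-1)$. Then there is an empty degree matrix with $d+1$ columns, rank $d-rn>0$ and width at least $w$. If $B$ is spanning and $d\ge r(a+s)$, then its group can be taken torsion free.
\end{theorem}

The polytope consists of $r$ copies of the block. Each copy writes binary labels of its vertices into the first $s$ rows of the next copy. A lattice point that is not a vertex then has to involve all copies, which is too expensive by (B1).

\begin{construction}\label{con:glue}
In the setting of Theorem~\ref{thm:glue}, let $b_1,\ldots,b_a$ be the columns of $B$, and set $b_i:=0$ for $i>a$. Enumerate the non-zero vectors of $\{0,1\}^s\times\{0\}\subseteq\Z^n$ as $\ell_1,\ldots,\ell_{2^s-1}$. For $t\in\Z/r\Z$, choose integers $c_t$ with
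\[
a\ \le\ c_t\ \le\ 2^s-1,\qquad \sum_t c_t\ =\ d.
\]
If $d\ge r(a+s)$, then make these choices such that $c_t\ge a+s$ for all $t$ and $\ell_{a+j}=e_j$ for $j=1,\ldots,s$. Let $\iota_t\colon\Z^n\to(\Z^n)^r$ be the inclusion of the $t$-th factor. We consider the $d+1$ points
\[
0,\qquad v_{t,i}\ :=\ \iota_t(b_i)+\iota_{t+1}(\ell_i),\qquad t\in\Z/r\Z,\quad 1\le i\le c_t.
\]
\end{construction}

\begin{lemma}\label{lem:glue-empty}
In Construction~\ref{con:glue}, let $\theta=(\theta_{t,i})$ be non-negative with $0<|\theta|\le1$. If $\sum\theta_{t,i}v_{t,i}$ is a lattice point, then $\theta$ is a unit vector.
\end{lemma}

\begin{proof}
Suppose that $\theta$ is not a unit vector. Set $\theta_t:=(\theta_{t,1},\ldots,\theta_{t,c_t})$ and $\theta_t':=(\theta_{t,1},\ldots,\theta_{t,a})$. Looking at the $t$-th factor, we obtain
\begin{equation}\label{eq:slot}
B\theta_t'+\sum_i\theta_{t-1,i}\,\ell_i\ \in\ \Z^n.
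\end{equation}

We claim that $\theta_{t-1}\ne0$ implies $\theta_t'\ne0$. Otherwise, $\sum_i\theta_{t-1,i}\ell_i$ is a non-zero lattice point of the cube $[0,1]^s\times\{0\}$, hence one of its vertices. It is written as a convex combination of the pairwise distinct vertices $0,\ell_1,\ell_2,\ldots$ of this cube. This forces $\theta_{t-1,i}=1$ for some $i$. Then $\theta$ is a unit vector, contrary to our assumption.

Since $\theta\ne0$, going around the cycle gives $\theta_t'\ne0$ for all $t$. The last $n-s$ entries of each $\ell_i$ vanish. So, by~\eqref{eq:slot}, the last $n-s$ entries of $B\theta'_t$ are integers. Now (B1) yields $|\theta_t'|>1/r$ for all $t$, which contradicts $|\theta|\le1$.
\end{proof}

\begin{lemma}\label{lem:glue-width}
In Construction~\ref{con:glue}, every non-zero integral linear form on $(\Z^n)^r$ takes two values at distance at least $w$ on the points $v_{t,i}$.
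\end{lemma}

\begin{proof}
Write the form as a family of row vectors $y_t\in\Z^n$, and set $\sigma_t:=|y_{t,1}|+\ldots+|y_{t,s}|$. Choose $t$ such that $y_t\ne0$ and $\sigma_t$ is maximal. For $i=1,\ldots,a$, the value of the form at $v_{t,i}$ is
\[
(y_tB)_i+y_{t+1}\ell_i.
\]
The second summand ranges in an interval of length $\sigma_{t+1}\le\sigma_t$. By (B2), two of these values differ by at least $\osc(y_tB)-\sigma_t\ge w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
By Lemma~\ref{lem:glue-width}, the points of Construction~\ref{con:glue} affinely span $\R^{rn}$ and their convex hull has width at least $w$. Their degree matrix has rank $d-rn\ge r(a-n)>0$, and it is empty by Lemma~\ref{lem:glue-empty}.

Now let $B$ be spanning and $d\ge r(a+s)$. The group generated by the $v_{t,i}$ contains $v_{t-1,a+j}=\iota_t(e_j)$ for all $t$ and $j=1,\ldots,s$. Hence it contains all $\iota_t(\ell_i)$ and all $\iota_t(b_i)$, and so it equals $(\Z^n)^r$. As the origin is among our points, the matrix $A$ of Construction~\ref{con:gale} is surjective. Lemma~\ref{lem:dictionary}~(3) shows that there is no torsion.
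\end{proof}

We turn to Theorem~\ref{thm:limits}. The next statement proves the required inequalities up to an error caused by the labels.

\begin{proposition}\label{prop:hollow}
Let $K\subseteq\R^n$ be an $n$-dimensional hollow polytope with $N$ vertices, not necessarily lattice points, and let $s$ be a positive integer with $2^s\ge N+s+2$. Then
\[
\liminf_{d\to\infty}\frac{\Emp_\Delta(d)}{d}\ \ge\ \frac{\lw(K)}{N+s},
\qquad
\liminf_{d\to\infty}\frac{\Emp(d)}{d}\ \ge\ \frac{\lw(K)}{n+s}.
\]
\end{proposition}

\begin{proof}
Fix $0<w<\lw(K)$. Dilate $K$ from an interior point as far as it stays hollow. Then its boundary contains a lattice point, and we may assume that this is the origin. Choose rational points $p_1,\ldots,p_N$ in the interior of $K$, so close to the vertices that their convex hull $S$ has width at least $w$. Since $0\in K$, the polytope $\tau S$ lies in the interior of $K$ for all $0<\tau\le1$. In particular, it contains no lattice point.

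Let $q$ be a common denominator of the $p_i$, and let $W\ge w$ be an integer. For large $r$, let $\rho$ be the greatest multiple of $q$ with $\rho\le r$, and consider the integer $(s+n)\times(N+s)$ matrix
\[
B\ :=\ \rho\begin{bmatrix}0&\ldots&0&We_1&\ldots&We_s\\ p_1&\ldots&p_N&p_1&\ldots&p_1\end{bmatrix}.
\]
We check that $B$ is a block of type $(s,r,\rho w-s)$. If $0<|\theta|\le1/r$, then the last $n$ entries of $B\theta$ form a point of $\tau S$ with $0<\tau=\rho|\theta|\le1$. This gives (B1). For (B2), let $0\ne y\in\Z^{s+n}$ and set $M:=\max(1,|y_1|,\ldots,|y_s|)$. If $y_1=\ldots=y_s=0$, then $\osc(yB)\ge\rho\lw(S)$. Otherwise, comparing the first column with the last $s$ columns gives $\osc(yB)\ge\rho WM$. In both cases,
\[
\osc(yB)-|y_1|-\ldots-|y_s|\ \ge\ (\rho w-s)M\ \ge\ \rho w-s.
\]

Given a large $d$, take $r:=\lfloor d/(N+s)\rfloor$. Then
\[
r(N+s)\ \le\ d\ \le\ r(N+s+1)\ \le\ r(2^s-1).
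\]
We apply Theorem~\ref{thm:glue}, then Theorem~\ref{thm:trade} with $\kappa'=0$, and then Lemma~\ref{lem:dictionary}. This yields an empty $d$-simplex of width at least $(r-q)w-s$.

Given a large $D$, take $r:=\lfloor D/(n+s)\rfloor$ and $d:=r(N+s)$. Theorem~\ref{thm:glue} provides an empty degree matrix of rank $\kappa=r(N-n)\ge r$. Since $0\le D-r(n+s)<n+s\le r$, the number $\kappa':=d-D$ satisfies $0\le\kappa'\le\kappa$. Applying Theorem~\ref{thm:trade} if $\kappa'<\kappa$, we obtain an empty $D$-dimensional polytope of width at least $(r-q)w-s$.

Both assertions follow by letting first the dimension tend to infinity and then $w$ to $\lw(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
We remove $s$ from Proposition~\ref{prop:hollow} by means of direct sums, as in~\cite{CS}. Let $K\subseteq\R^n$ be a hollow polytope with $N$ vertices. Fix an interior point $x$, let $\|\cdot\|$ be the gauge function of $K-x$, and set
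\[
K_j\ :=\ \{(z_1,\ldots,z_j)\in(\R^n)^j;\ \|z_1-x\|+\ldots+\|z_j-x\|\le j\}.
\]
This is a polytope of dimension $jn$ with $jN$ vertices. It is hollow, because $\|z-x\|\ge1$ for all $z\in\Z^n$. It contains a translate of $jK$ parallel to each of the $j$ factors, and hence $\lw(K_j)\ge j\lw(K)$. Applying Proposition~\ref{prop:hollow} to $K_j$ with $s=O(\log j)$ and letting $j$ tend to infinity, we arrive at
\[
\liminf_{d\to\infty}\frac{\Emp_\Delta(d)}{d}\ \ge\ \frac{\lw(K)}{N},
\qquad
\liminf_{d\to\infty}\frac{\Emp(d)}{d}\ \ge\ \frac{\lw(K)}{n}.
\]
Every hollow convex body contains polytopes of almost the same width. Thus, for all $n$, the two lower limits are at least $\Flt_\Delta(n)/(n+1)$ and $\Flt(n)/n$, respectively. Together with $\Emp_\Delta\le\Flt_\Delta$ and $\Emp\le\Flt$, this shows that the limits exist and agree as claimed. They are at least two by \cite[Thm.~1]{MSW}, or by Theorem~\ref{thm:main}, whose proof below does not use the present one.
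\end{proof}

\section{Cyclic empty simplices of large width}\label{sec:explicit}

In order to control the error term and to obtain cyclic simplices, we now write down a spanning block explicitly. It leads to the following bound.

\begin{theorem}\label{thm:explicit}
Let $r\ge2$, $k\ge s\ge2$ and $d$ be integers with
\[
r(k+r+2s)\ \le\ d\ \le\ r(2^s-1).
\]
Then, for every sufficiently large integer $V$, there is a cyclic empty $d$-simplex of normalized volume $V$ and width at least $(2r-1)k-s-2$.
\end{theorem}

\begin{example}
With $r=2$, the theorem already gives width $3d/2-O(\log d)$. With $(r,k,s)=(5,108,7)$, it gives dimension $635$ and width at least $963$.
\end{example}

\begin{construction}\label{con:block}
For integers $r\ge2$ and $k\ge s\ge2$, set
\[
m\ :=\ rk-1,\qquad a\ :=\ k+r+s.
\]
Let $B$ be the integer $(a-1)\times a$ matrix defined by
\[
(B\theta)_j\ =\ m\theta_{j+1}-(m-k)\theta_j-(\theta_1+\ldots+\theta_a),\qquad j=1,\ldots,a-1.
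\]
For a row vector $y=(y_1,\ldots,y_{a-1})$, we put $y_0:=y_a:=0$. Then
\begin{equation}\label{eq:rows}
(yB)_i\ =\ my_{i-1}-(m-k)y_i-(y_1+\ldots+y_{a-1}),\qquad i=1,\ldots,a.
\end{equation}
\end{construction}

Read as a recurrence, the equation $B\theta=0$ draws the entries of $\theta$ geometrically towards $|\theta|/k$, just as the facet normals in~\cite{MSW} follow a geometric progression. As there are distinctly more than $k$ entries, this is incompatible with their sum being $|\theta|$. The next lemma shows that, for small $|\theta|$, allowing integer values of $B\theta$ does not help.

\begin{lemma}\label{lem:gap}
The matrix $B$ of Construction~\ref{con:block} satisfies (B1).
\end{lemma}

\begin{proof}
Let $0\ne\theta\in\R_{\ge0}^a$ with $(B\theta)_j\in\Z$ for all $j>s$. Since $k/m>1/r$, it suffices to rule out $|\theta|<k/m$. Assume this inequality and set
\[
\gamma\ :=\ \frac km\ \in\ (0,1),\qquad
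\psi\ :=\ \frac{|\theta|}{\gamma}\ \in\ (0,1),\qquad
u_i\ :=\ m\theta_i-\psi\ \ge\ -\psi.
\]
Then $(B\theta)_j=u_{j+1}-(1-\gamma)u_j$. We further define
\[
\begin{array}{lcll}
U_j&:=&\gamma(u_{s+1}+\ldots+u_j),&\quad s\le j\le a,\\[3pt]
z_j&:=&U_j+u_{j+1},&\quad s\le j<a,
\end{array}
\]
where $U_s=0$. For $s<j<a$, we have $z_j-z_{j-1}=(B\theta)_j\in\Z$. Hence there is a real number $t$ with $-\psi\le t<1-\psi$ such that all $z_j$ lie in $t+\Z$.

We show by induction that $U_j\ge\min(0,t)$ for all $j$. This is clear for $j=s$. If it holds for some $j<a$, then
\[
z_j\ \ge\ \min(0,t)-\psi\ >\ t-1,
\]
where the strict inequality uses $t<1-\psi$ if $t\ge0$, and $\psi<1$ if $t<0$. As $z_j\in t+\Z$, we conclude $z_j\ge t$. Therefore
\[
U_{j+1}\ =\ (1-\gamma)U_j+\gamma z_j\ \ge\ \min(0,t).
\]

In particular, $U_a\ge-\psi$. On the other hand, $m|\theta|=k\psi$ and $a-s=k+r$ give
\[
U_a\ \le\ \gamma\bigl(m|\theta|-(a-s)\psi\bigr)\ =\ -\frac{rk}{m}\,\psi\ <\ -\psi,
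\]
which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:osc}
The matrix $B$ of Construction~\ref{con:block} satisfies (B2) with $w=(2r-1)k-s-2$.
\end{lemma}

\begin{proof}
Let $0\ne y\in\Z^{a-1}$ and $M:=\max_j|y_j|\ge1$. Denote by $y^+$ and $y^-$ the maximum and the minimum of $y_0,\ldots,y_a$. Since $y_0=0$, we have $y^+-y^-\ge M$. The sequence $y_0,\ldots,y_a$ is not constant and satisfies $y_0=y_a$. So there are indices $1\le i,i'\le a$ with
\[
y_{i-1}=y^+,\quad y_i\le y^+-1,\qquad\quad y_{i'-1}=y^-,\quad y_{i'}\ge y^-+1.
\]
By~\eqref{eq:rows}, we obtain
\[
(yB)_i-(yB)_{i'}\ \ge\ 2(m-k)+k(y^+-y^-)\ \ge\ 2(m-k)+kM.
\]
Using $k\ge s$, it follows that
\[
\osc(yB)-|y_1|-\ldots-|y_s|\ \ge\ 2(m-k)+(k-s)M\ \ge\ 2m-k-s.
\]
The right hand side equals $(2r-1)k-s-2$, which is positive.
\end{proof}

\begin{lemma}\label{lem:span}
The block $B$ of Construction~\ref{con:block} is spanning.
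\end{lemma}

\begin{proof}
It suffices to show, for every prime $p$, that a row vector $y$ over $\Z/p\Z$ with $y_1=0$ and $yB=0$ vanishes. Equation~\eqref{eq:rows} for $i=1$ gives $y_1+\ldots+y_{a-1}=0$. Hence
\[
my_{i-1}\ =\ (m-k)y_i,\qquad i=1,\ldots,a.
\]
The integers $m$ and $m-k$ are coprime. If $p$ does not divide $m-k$, then $y=0$ follows by ascending induction from $y_0=0$. Otherwise $p$ does not divide $m$, and $y=0$ follows by descending induction from $y_a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By Lemmas~\ref{lem:gap}, \ref{lem:osc} and~\ref{lem:span}, the matrix $B$ is a spanning block of type $(s,r,w)$ with $w=(2r-1)k-s-2$. The assumption on $d$ reads $r(a+s)\le d\le r(2^s-1)$. So Theorem~\ref{thm:glue} provides an empty degree matrix with $d+1$ columns and width at least $w$ in a non-zero free abelian group. Theorem~\ref{thm:trade} with $\kappa'=0$ yields a free row $\eta=[\eta_0,\ldots,\eta_d]$ whose reduction modulo any sufficiently large $V$ is an empty degree matrix in $\Z/V\Z$ of the same width. By Lemma~\ref{lem:dictionary}, this reduction belongs to a simplex as claimed.
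\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $d$, the integers
\[
r\ :=\ \bigl\lceil(d/4)^{1/3}\bigr\rceil,\qquad
s\ :=\ \lceil\log_2d\rceil,\qquad
k\ :=\ \lfloor d/r\rfloor-r-2s
\]
satisfy the assumptions of Theorem~\ref{thm:explicit}. From $rk\ge d-r-r^2-2rs$ and $k\le d/r$ we obtain
\[
(2r-1)k-s-2\ \ge\ 2d-2r^2-\frac dr-O(rs)\ =\ 2d-\bigl(3\cdot2^{-1/3}+o(1)\bigr)d^{2/3}.
\]
This exceeds $2d-3d^{2/3}$ for all sufficiently large $d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:terminal}]
Take the row $\eta$ from the proof of Theorem~\ref{thm:explicit}, with the parameters just chosen. Its entries are coprime and sum up to zero. Let $Q$ be its reduction modulo a sufficiently large $V$. For $0<j<V$, consider the non-zero vector $\theta$ of the fractional parts of the numbers $j\eta_i/V$. It pairs integrally with all relations of $Q$. In particular, $|\theta|$ is a positive integer. Since $Q$ is empty and $\theta$ is not a unit vector, we have $|\theta|\ge2$. By the Reid--Tai criterion, a cyclic quotient singularity all of whose non-trivial group elements satisfy $|\theta|>1$ is terminal, see~\cite{Re}. Finally, the exponent vector of an invariant monomial is a non-negative relation of $Q$. Unless it is constant, its largest entry is at least $\lw(Q)\ge2d-3d^{2/3}$.
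\end{proof}

\begin{thebibliography}{99}

\bibitem{BLPS} W.~Banaszczyk, A.~E.~Litvak, A.~Pajor and S.~J.~Szarek, \emph{The flatness theorem for nonsymmetric convex bodies via the local theory of Banach spaces}, Math. Oper. Res. \textbf{24} (1999), 728--750.

\bibitem{BH} V.~Batyrev and J.~Hofscheier, \emph{Lattice polytopes, finite abelian subgroups in $\mathrm{SL}(n,\C)$ and coding theory}, arXiv:1309.5312.

\bibitem{BHHS} M.~Blanco, C.~Haase, J.~Hofmann and F.~Santos, \emph{The finiteness threshold width of lattice polytopes}, Trans. Amer. Math. Soc. Ser.~B \textbf{8} (2021), 399--419.

\bibitem{CS} G.~Codenotti and F.~Santos, \emph{Hollow polytopes of large width}, Proc. Amer. Math. Soc. \textbf{148} (2020), 835--850.

\bibitem{DKNS} J.~Doolittle, L.~Katth\"an, B.~Nill and F.~Santos, \emph{Empty simplices of large width}, Forum Math. Sigma \textbf{13} (2025).

\bibitem{Gh} M.~Ghirlanda, \emph{A classification algorithm for reflexive simplices}, arXiv preprint, October 2025.

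\bibitem{HZ} C.~Haase and G.~M.~Ziegler, \emph{On the maximal width of empty lattice simplices}, European J. Combin. \textbf{21} (2000), 111--119.

\bibitem{IS} \'O.~Iglesias-Vali\~no and F.~Santos, \emph{Classification of empty lattice $4$-simplices of width larger than two}, Trans. Amer. Math. Soc. \textbf{371} (2019), 6605--6625.

\bibitem{Ka} J.-M.~Kantor, \emph{On the width of lattice-free simplices}, Compositio Math. \textbf{118} (1999), 235--241.

\bibitem{MSW} L.~Mayrhofer, J.~Schade and S.~Weltge, \emph{Lattice-free simplices with lattice width $2d-o(d)$}, Integer Programming and Combinatorial Optimization (IPCO 2022), Springer, 2022; arXiv:2111.08483.

\bibitem{MMM} S.~Mori, D.~R.~Morrison and I.~Morrison, \emph{On four-dimensional terminal quotient singularities}, Math. Comp. \textbf{51} (1988), 769--786.

\bibitem{Re} M.~Reid, \emph{Young person's guide to canonical singularities}, Algebraic Geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Amer. Math. Soc., 1987, 345--414.

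\bibitem{RR} V.~Reis and T.~Rothvoss, \emph{The subspace flatness conjecture and faster integer programming}, 64th IEEE Symposium on Foundations of Computer Science, 2023; arXiv:2303.14605.

\bibitem{Se} A.~Seb\H{o}, \emph{An introduction to empty lattice simplices}, Integer Programming and Combinatorial Optimization (IPCO 1999), Lecture Notes in Comput. Sci. \textbf{1610}, Springer, 1999, 400--414.

\bibitem{Wh} G.~K.~White, \emph{Lattice tetrahedra}, Canad. J. Math. \textbf{16} (1964), 389--396.

\end{thebibliography}

\end{document}
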